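# Completeness of Neo-Peircean Relations by Traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the axioms of the calculus of neo-Peircean relations are complete, with empty models allowed. One linear Frobenius law turns every inclusion into a statement about a trace, and cyclicity of the trace then builds a countermodel along a single sequence of terms.

## 1 Introduction

The algebraic treatment of relations goes back to De Morgan and Peirce [16]. Tarski [17] asked whether a few laws could account for all the valid equations between binary relations, and Monk [15] showed that no finite list does. Bonchi, Di Giorgio, Haydon and Sobociński [3] obtained a positive result by passing to relations with many inputs and outputs. Their *calculus of neo-Peircean relations* is as expressive as first order logic, and their main theorem says that its axioms derive every valid inclusion.

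The proof in [3], and in its journal version [4], follows Henkin [9]. It first develops converse, complement and the Boolean algebra of terms, and proves a deduction theorem. It then adds constants in infinitely many rounds, justifies this by a translation that erases them, and applies Zorn's lemma. Adding constants excludes the empty domain, which is handled by a second argument.

In this paper we prove the same theorem directly from the axioms. The proof has the following features:

1. The signature and the theory are never enlarged, so there is no deduction theorem and no erasure of constants.
2. It needs no maximal consistent theory.
3. Empty and non-empty models come from the same construction.
4. It does not develop joins, Boolean laws or the converse of a general term.
5. It uses only some of the axioms, so the others are derivable.

We import two general facts about monoidal categories, both stated in §3, and no lemma of [3, 4].

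**Traces.** The trace of a relation $c$ is the truth value of $\exists x.\,c(x,x)$. Hence $c$ is contained in $\neq$ exactly when its trace is false. Our main observation is that this equivalence follows from the axioms in a few lines. It allows the rest of the proof to take place in the existential-conjunctive part of the calculus.

**Conditions.** A finite piece of a model is described by a term $e\le \mathrm{id}_k$ whose trace is not provably false. Intuitively, $e$ is a consistent property of $k$ elements. To decide whether a composite $a;b$ relates two tuples of these elements, we attach new wires for an intermediate tuple. If the result is consistent, we have a witness. Otherwise, rotating the trace shows that $e$ already implies the negation. This is the only kind of step we need. It is modelled on the step-by-step constructions of relation algebra [10, 11, 14].

**Synopsis.** §2 recalls the calculus and states the main theorem. §3 and §4 collect elementary facts about its cartesian and linear structure, with proofs in Appendices A and B. §5 connects the two structures through the trace. Conditions are introduced in §6, and completeness is proved in §7. Appendix C, which the main theorem does not need, treats theories over uncountable signatures.

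## 2 The Calculus

We recall the definitions of [3], writing terms in place of diagrams.

**Syntax.** A signature $\Sigma$ is a set of symbols $R\colon n\to m$ with $n,m\in\mathbb N$. The *white* constants are $R^\circ\colon n\to m$ for each such symbol, and

$$\mathrm{id}_0\colon 0\to0,\quad \mathrm{id}_1\colon 1\to1,\quad \sigma\colon 2\to2,\quad \Delta\colon 1\to2,\quad \varepsilon\colon 1\to0,\quad \nabla\colon 2\to1,\quad \eta\colon 0\to1 .$$

The *black* constants are $R^\bullet\colon m\to n$ and a copy $g^\bullet$, of the same type, of each displayed constant $g$. Terms are built from constants by white and black compositions, $a;b$ and $a\odot b$, and white and black products, $a\otimes b$ and $a\boxtimes b$. Compositions are read from left to right, and products add types.

In each colour, $\mathrm{id}_n,\sigma_{n,m},\Delta_n,\varepsilon_n,\nabla_n,\eta_n$ are the usual extensions to several wires. In particular $\Delta_0,\varepsilon_0,\nabla_0,\eta_0$ are all $\mathrm{id}_0$. We often omit subscripts.

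**Semantics.** An *interpretation* is a possibly empty set $X$ with a relation $\rho(R)\subseteq X^n\times X^m$ for each $R\colon n\to m$. We write $\star$ for the empty tuple. Each term $a\colon n\to m$ denotes a relation $[\![a]\!]\subseteq X^n\times X^m$.

The constants $\mathrm{id},\sigma,\Delta,\varepsilon$ denote the identity, the swap, the diagonal and the function to $X^0=\{\star\}$. The constants $\nabla,\eta$ denote the converses of $\Delta,\varepsilon$, and each copy $g^\bullet$ denotes the complement of $[\![g]\!]$. Further, $R^\circ$ denotes $\rho(R)$ and $R^\bullet$ denotes the converse of its complement. Finally,

$$\begin{aligned}
(x,y)\in[\![a;b]\!]&\iff \exists z.\ (x,z)\in[\![a]\!]\wedge (z,y)\in[\![b]\!],\\
(x,y)\in[\![a\odot b]\!]&\iff \forall z.\ (x,z)\in[\![a]\!]\vee (z,y)\in[\![b]\!],\\
(xx',yy')\in[\![a\otimes b]\!]&\iff (x,y)\in[\![a]\!]\wedge (x',y')\in[\![b]\!],\\
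(xx',yy')\in[\![a\boxtimes b]\!]&\iff (x,y)\in[\![a]\!]\vee (x',y')\in[\![b]\!].
\end{aligned}$$

A term $s\colon 0\to0$ is *true* if $(\star,\star)\in[\![s]\!]$. Thus $\mathrm{id}_0$ is always true and $\mathrm{id}^\bullet_0$ never is.

**Axioms.** Each colour obeys the laws of strict symmetric monoidal categories. Call $a\colon n\to m$ and $a'\colon m\to n$ *linear adjoints* if

$$\mathrm{id}_n\le a\odot a',\qquad a';a\le \mathrm{id}^\bullet_m,\qquad \mathrm{id}_m\le a'\odot a,\qquad a;a'\le \mathrm{id}^\bullet_n .$$

This notion is symmetric in $a$ and $a'$. Figure 1 lists the axioms that we use, each at all types.

$$\begin{array}{ll}
(\mathrm{Mon}) & (\Delta,\varepsilon)\text{ is a commutative comonoid and }(\nabla,\eta)\text{ a commutative monoid}\\[2pt]
(\mathrm{Nat}) & a;\Delta\le\Delta;(a\otimes a)\qquad a;\varepsilon\le\varepsilon\\[2pt]
(\mathrm{Adj}) & \mathrm{id}\le\Delta;\nabla\qquad \nabla;\Delta\le \mathrm{id}\qquad \mathrm{id}\le\varepsilon;\eta\qquad \eta;\varepsilon\le \mathrm{id}_0\\[2pt]
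(\mathrm{F}) & (\Delta\otimes \mathrm{id});(\mathrm{id}\otimes\nabla)=(\mathrm{id}\otimes\Delta);(\nabla\otimes \mathrm{id})\\[2pt]
(\mathrm{S}) & \Delta;\nabla=\mathrm{id}\\[6pt]
(\delta) & a;(b\odot c)\le(a;b)\odot c\qquad (a\odot b);c\le a\odot(b;c)\\[2pt]
(\nu) & (a\odot b)\otimes(c\odot d)\le(a\otimes c)\odot(b\boxtimes d)\qquad (a\boxtimes c);(b\otimes d)\le(a;b)\boxtimes(c;d)\\
& (a\odot b)\otimes(c\odot d)\le(a\boxtimes c)\odot(b\otimes d)\qquad (a\otimes c);(b\boxtimes d)\le(a;b)\boxtimes(c;d)\\[2pt]
(\mathrm{Lin}) & (R^\circ,R^\bullet),\ (\sigma_{n,m},\sigma^\bullet_{m,n}),\ (\Delta,\nabla^\bullet),\ (\nabla,\Delta^\bullet),\ (\varepsilon,\eta^\bullet),\ (\eta,\varepsilon^\bullet)\text{ are linear adjoints}\\[2pt]
(\mathrm{LF}) & (\Delta^\bullet\otimes \mathrm{id});(\mathrm{id}\otimes\nabla)=(\mathrm{id}\otimes\Delta);(\nabla^\bullet\otimes \mathrm{id})
\end{array}$$

*Figure 1: The axioms used in the proof.*

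The full system [3, Figs. 2–5] has three further groups of axioms:

- the first five rows of Figure 1, with colours swapped and order reversed;
- the inequalities $\mathrm{id}_{n+m}\le \mathrm{id}_n\boxtimes \mathrm{id}_m$ and $\mathrm{id}^\bullet_n\otimes \mathrm{id}^\bullet_m\le \mathrm{id}^\bullet_{n+m}$;
- the three variants of the linear Frobenius law (LF) obtained by mirroring and by swapping colours.

Let $\lesssim$ be the least preorder on terms that contains the axioms and makes the four operations monotone. The main theorem of [3] is the following.

**Theorem 2.1.** *Let $c,d\colon n\to m$ be terms over any signature. Then $c\lesssim d$ if and only if $[\![c]\!]\subseteq[\![d]\!]$ in every interpretation.*

Soundness is a direct check: the operations are monotone, and each axiom holds once the semantics is unfolded. For instance, both sides of (LF) relate $(x,u)$ to $(y,v)$ exactly when $u=v$ and $x,y,u$ are not all equal.

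**Theories.** A *theory* $\mathbb T$ is a signature with a set of additional inequalities. Adding them to the axioms gives a preorder $\lesssim_{\mathbb T}$. A *model* is an interpretation that satisfies them, so $\lesssim_{\mathbb T}$ is sound for models. From now on we fix $\mathbb T$, write $\le$ for $\lesssim_{\mathbb T}$, and write $=$ for inequality in both directions.

## 3 Cartesian Structure

The first five rows of Figure 1 make the white structure a cartesian bicategory [6]. Everything in this section is standard for such categories. For $a,b\colon n\to m$, put $a\sqcap b:=\Delta;(a\otimes b);\nabla$.

**Lemma 3.1.** *The term $a\sqcap b$ is the meet of $a$ and $b$. If $e\le \mathrm{id}_k$, then $e;e=e$, and $(e;g)\sqcap \mathrm{id}_k\le e$ for every $g\colon k\to k$.*

**Bending wires.** Put $\mathrm{cup}:=\eta;\Delta$ and $\mathrm{cap}:=\nabla;\varepsilon$. For $v\colon n+n\to n$, put

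$$\beta(v):=(\mathrm{id}_n\otimes \mathrm{cup}_n);(v\otimes \mathrm{id}_n)\colon n\to n+n .$$

Precomposing (F) and (LF) with $\mathrm{id}\otimes\eta$ gives

$$\Delta=\beta(\nabla),\qquad \Delta^\bullet=\beta(\nabla^\bullet).\tag{1}$$

Postcomposing the first equation with $\varepsilon\otimes \mathrm{id}$ gives

$$\mathrm{id}=(\mathrm{id}\otimes \mathrm{cup});(\mathrm{cap}\otimes \mathrm{id}).\tag{2}$$

By commutativity, also $\mathrm{id}=(\mathrm{cup}\otimes \mathrm{id});(\mathrm{id}\otimes \mathrm{cap})$. So the white category is compact closed, and $\beta$ is an order isomorphism with inverse $w\mapsto(w\otimes \mathrm{id});(\mathrm{id}\otimes \mathrm{cap})$.

The *trace* of $c\colon n\to n$ is

$$\mathrm{tr}(c):=\mathrm{cup};(c\otimes \mathrm{id});\mathrm{cap}=\eta;(c\sqcap \mathrm{id});\varepsilon\colon 0\to0 .$$

It is monotone, and $\mathrm{tr}(c\sqcap \mathrm{id})=\mathrm{tr}(c)$. Our first imported fact is that, in any compact closed category [12], arrows $u\colon k\to l$ and $w\colon l\to k$ satisfy

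$$\mathrm{tr}\big((u\otimes w);\sigma_{l,k}\big)=\mathrm{tr}(u;w)=\mathrm{tr}(w;u).\tag{3}$$

All three diagrams consist of one loop through $u$ and $w$.

**Wirings.** A *wiring* is a term built from $\mathrm{id}_0,\mathrm{id}_1,\sigma,\Delta,\varepsilon$ by the white operations. By (Mon), wirings are comonoid homomorphisms. Our second imported fact is Fox's theorem [8]: for commutative comonoids and their homomorphisms, $\otimes$ is a categorical product. The pairing of wirings $x,x'$ with a common source is $xx':=\Delta;(x\otimes x')$.

Every wiring $x$ has a right adjoint $x^*$, meaning that $\mathrm{id}\le x;x^*$ and $x^*;x\le \mathrm{id}$. Indeed, by (Adj) we can take

$$\mathrm{id}^*=\mathrm{id},\quad \sigma^*=\sigma,\quad \Delta^*=\nabla,\quad \varepsilon^*=\eta,\quad (x;y)^*=y^*;x^*,\quad (x\otimes y)^*=x^*\otimes y^* .$$

## 4 Linear Structure

The two lemmas of this section are basic facts about linear bicategories [7], and versions of them appear in [3].

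**Lemma 4.1 (Residuation).** *Let $a\colon n\to m$ and $a'$ be linear adjoints. For every $b\colon m\to n$,*

$$a;b\le \mathrm{id}^\bullet_n\iff b\le a'\iff b;a\le \mathrm{id}^\bullet_m .$$

Define an involution $(\cdot)^\perp$ on terms as follows. It exchanges $\mathrm{id}$ with $\mathrm{id}^\bullet$, and every other constant with its partner in (Lin). On compound terms,

$$(a;b)^\perp=b^\perp\odot a^\perp,\quad (a\odot b)^\perp=b^\perp;a^\perp,\quad (a\otimes b)^\perp=a^\perp\boxtimes b^\perp,\quad (a\boxtimes b)^\perp=a^\perp\otimes b^\perp .$$

It preserves the size of a term and changes the colour of its outermost symbol. By induction and De Morgan's laws, every interpretation satisfies

$$(y,x)\in[\![a^\perp]\!]\iff(x,y)\notin[\![a]\!].\tag{4}$$

**Lemma 4.2.** *For every term $a$, the terms $a$ and $a^\perp$ are linear adjoints.*

## 5 The Trace Criterion

We now connect the two structures. This is the only place where (LF), in the form (1), is needed.

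**Proposition 5.1.** *For every $c\colon n\to n$, we have $c\le \mathrm{id}^\bullet_n$ if and only if $\mathrm{tr}(c)\le \mathrm{id}^\bullet_0$.*

*Proof.* Put $v:=\varepsilon_n\otimes c$ and $t:=\mathrm{cup};(c\otimes \mathrm{id});\nabla$. Then

$$\Delta;v=c,\qquad \beta(v);\nabla=\varepsilon;t,\qquad t;\varepsilon=\mathrm{tr}(c).$$

Therefore

$$\begin{aligned}
c\le \mathrm{id}^\bullet_n
&\iff v\le\nabla^\bullet &&\text{Lemma 4.1 for }(\Delta,\nabla^\bullet)\\
&\iff \beta(v)\le\Delta^\bullet &&\text{(1), as }\beta\text{ is an order isomorphism}\\
&\iff \varepsilon;t\le \mathrm{id}^\bullet_n &&\text{Lemma 4.1 for }(\nabla,\Delta^\bullet)\\
&\iff t;\varepsilon\le \mathrm{id}^\bullet_0 &&\text{Lemma 4.1 for }(\varepsilon,\eta^\bullet).\qquad\blacksquare
\end{aligned}$$

Together with Lemmas 4.1 and 4.2, this gives:

**Corollary 5.2.** *For $a\colon n\to m$ and $b\colon m\to n$, we have $b\le a^\perp$ if and only if $\mathrm{tr}(b;a)\le \mathrm{id}^\bullet_0$.*

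## 6 Conditions

**Definition 6.1.** A *condition on $k$ wires* is a term $e\le \mathrm{id}_k$ with $\mathrm{tr}(e)\not\le \mathrm{id}^\bullet_0$. Given a term $a\colon n\to m$ and wirings $x\colon k\to n$ and $y\colon k\to m$, we say that $e$ *forces* $a(x,y)$ if

$$e;y\le x;a .$$

By adjointness, this is equivalent to $e\le x;a;y^*$ and also to $x^*;e;y\le a$.

In an interpretation, $e$ is a property of $k$-tuples, and $x$ and $y$ select entries from such a tuple. Forcing says that the selected entries are related by $a$ whenever the tuple has the property.

**Lemma 6.2.** *The assertions forced by a condition $e$ obey the following rules.*

- **(H1)** *If $a\le b$, then $a(x,y)$ implies $b(x,y)$.*
- **(H2)** *$\mathrm{id}(x,x)$ always holds, and $a(x,z)$ and $b(z,y)$ together imply $(a;b)(x,y)$.*
- **(H3)** *$(a\otimes b)(xx',yy')$ holds iff both $a(x,y)$ and $b(x',y')$ hold.*
- **(H4)** *For a wiring $f$, $f(x,y)$ holds iff $\mathrm{id}(x;f,\,y)$ holds, and $f^*(x,y)$ holds iff $\mathrm{id}(x,\,y;f)$ holds.*
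- **(H5)** *$a(x,y)$ and $a^\perp(y,x)$ do not both hold.*

*Proof.* (H1), (H4) and the first part of (H2) are immediate from the form $e\le x;a;y^*$. For the second part of (H2), Lemma 3.1 gives

$$e;y=e;e;y\le e;z;b\le x;a;b .$$

(H3) holds because $xx';(a\otimes b);(yy')^*=(x;a;y^*)\sqcap(x';b;y'^*)$.

If both assertions in (H5) are forced, then so is $\mathrm{id}^\bullet(x,x)$, by (H2), (H1) and Lemma 4.2. By (3) and Proposition 5.1,

$$\mathrm{tr}(e)\le \mathrm{tr}(x;\mathrm{id}^\bullet;x^*)=\mathrm{tr}(x^*;x;\mathrm{id}^\bullet)\le \mathrm{tr}(\mathrm{id}^\bullet)\le \mathrm{id}^\bullet_0 ,$$

which is impossible for a condition. $\blacksquare$

The next lemma provides both negations and witnesses.

**Lemma 6.3 (Extension).** *Let $e$ be a condition on $k$ wires. Let $a\colon n\to l$ and $b\colon l\to m$ be terms, and let $x\colon k\to n$ and $y\colon k\to m$ be wirings. Write $\pi:=\mathrm{id}_k\otimes\varepsilon_l$ and $z:=\varepsilon_k\otimes \mathrm{id}_l$ for the two projections from $k+l$. Then at least one of the following holds.*

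1. *$e$ forces $(a;b)^\perp(y,x)$.*
2. *Some condition $e'$ on $k+l$ wires forces $a(\pi;x,\,z)$ and $b(z,\,\pi;y)$, and forces $c(\pi;x',\,\pi;y')$ whenever $e$ forces $c(x',y')$.*

*Proof.* Put

$$u:=x;a,\qquad w:=b;y^*,\qquad g:=(u\otimes w);\sigma_{l,k},\qquad e':=\big((e\otimes \mathrm{id}_l);g\big)\sqcap \mathrm{id}_{k+l}.$$

By (3),

$$\mathrm{tr}(e')=\mathrm{tr}(e;u;w)=\mathrm{tr}\big((y^*;e;x);(a;b)\big).$$

If $\mathrm{tr}(e')\le \mathrm{id}^\bullet_0$, then Corollary 5.2 gives $y^*;e;x\le(a;b)^\perp$. This is the first alternative.

Otherwise $e'$ is a condition. We have $e'\le g$ because $e\le\mathrm{id}$, and $e'\le e\otimes \mathrm{id}_l$ by Lemma 3.1. Using (Nat) in the first two lines, and assuming in the third that $e$ forces $c(x',y')$, we get

$$\begin{aligned}
e';z&\le g;z=u\otimes(w;\varepsilon_k)\le u\otimes\varepsilon_l=\pi;x;a,\\
e';\pi;y&\le g;\pi;y=\big((u;\varepsilon_l)\otimes w\big);y\le z;w;y\le z;b,\\
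e';\pi;y'&\le(e\otimes \mathrm{id}_l);\pi;y'=\pi;e;y'\le\pi;x';c .
\end{aligned}$$

This is the second alternative. $\blacksquare$

## 7 Completeness

Let $V$ be a set. An *assertion over $V$* is an expression $a(x,y)$ with $a\colon n\to m$, $x\in V^n$ and $y\in V^m$. The rules (H1)–(H5) make sense for such assertions: read $xx'$ as concatenation, and $x;f$ as the image of $x$ under the function on tuples that $f$ denotes.

**Definition 7.1.** A *valuation* on $V$ is a set of assertions over $V$, said to *hold*, that obeys (H1)–(H5) and the following rule.

- **(H6)** For all $x,a,b,y$ of matching types, either $(a;b)^\perp(y,x)$ holds, or $a(x,z)$ and $b(z,y)$ hold for some tuple $z$.

We first construct a valuation, and then turn it into a model.

**Proposition 7.2.** *Let $\Sigma$ be countable, and let $s\colon 0\to0$ satisfy $s\not\le \mathrm{id}^\bullet_0$. Then $s(\star,\star)$ holds in some valuation.*

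*Proof.* A tuple $x$ over $\{1,\dots,k\}$ names a wiring with source $k$, namely the pairing of the projections that it lists. Since $\otimes$ is a product on wirings, the two readings of $xx'$ agree, as do those of $x;f$. On $k+l$ wires, the same tuple names $\pi;x$, and the tuple $(k+1,\dots,k+l)$ names $z$.

Call $(x,a,b,y)$ a *request* if $x,y$ are tuples of positive integers and $(a;b)(x,y)$ is well typed. List the requests in a sequence in which each occurs infinitely often.

We define conditions $e_i$ on $k_i$ wires. Start with $k_0:=0$ and $e_0:=s$. This is a condition, since $s\le \mathrm{id}_0$ by (Nat) and $\mathrm{tr}(s)=s$, and it forces $s(\star,\star)$. If all integers in the $i$-th request are at most $k_i$, apply Lemma 6.3 to $e_i$ and that request. If the term $e'$ in its proof is a condition, put $e_{i+1}:=e'$. In all other cases put $e_{i+1}:=e_i$.

Let $V:=\bigcup_i\{1,\dots,k_i\}$, which may be empty. Say that an assertion holds if some $e_i$ forces it. By Lemma 6.3, every later condition then forces it too. Each instance of (H1)–(H5) involves finitely many assertions, so these rules follow from Lemma 6.2. Every request over $V$ is considered at some stage where its integers are available, so (H6) follows from Lemma 6.3. $\blacksquare$

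**Proposition 7.3.** *For every valuation on $V$ there is a model of $\mathbb T$, whose domain is a quotient of $V$, such that for all assertions $a(x,y)$,*

$$([x],[y])\in[\![a]\!]\iff a(x,y)\text{ holds}.\tag{5}$$

*Proof.* We first observe that

$$(a;b)(x,y)\text{ holds}\iff a(x,z)\text{ and }b(z,y)\text{ hold for some }z,\tag{6}$$

$$a^\perp(y,x)\text{ holds}\iff a(x,y)\text{ does not hold}.\tag{7}$$

Equivalence (6) follows from (H2), (H5) and (H6). In (7), one direction is (H5). For the other, suppose that $a(x,y)$ fails and apply (H6) with $b=\mathrm{id}$. The second alternative is excluded by (H2), and $(a;\mathrm{id})^\perp=\mathrm{id}^\bullet\odot a^\perp=a^\perp$.

Write $v\sim w$ if $\mathrm{id}_1(v,w)$ holds. By (H2), this relation is reflexive and transitive. By (H2) and (H3), $\mathrm{id}_n(x,y)$ holds exactly when $x$ and $y$ are related entry by entry.

For symmetry, let $v\sim w$. By (H4), the assertions $\eta(\star,v)$, $\Delta(v,wv)$, $\nabla(ww,w)$ and $\varepsilon(w,\star)$ hold. Hence so do $(\mathrm{id}\otimes \mathrm{cup})(w,wwv)$ and $(\mathrm{cap}\otimes \mathrm{id})(wwv,v)$. By (2), $w\sim v$.

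Put $X:=V/{\sim}$. By (H2), whether $a(x,y)$ holds depends only on the tuples of classes $[x]$ and $[y]$. We can therefore define $\rho(R)$ by (5) with $a=R^\circ$.

We prove (5) by induction on the size of $a$, treating first the terms whose outermost symbol is white. Every white constant other than $R^\circ$ has the form $f$ or $f^*$ for a wiring $f$, so (H4) applies. White products are covered by (H3), and white compositions by (6). If the outermost symbol of $a$ is black, then $a^\perp$ has the same size and has just been treated. The claim for $a$ then follows from (4) and (7).

Finally, (5) and (H1) show that every inequality of $\mathbb T$ is satisfied. $\blacksquare$

**Theorem 7.4.** *Let $\Sigma$ be countable. If $[\![c]\!]\subseteq[\![d]\!]$ in every model of $\mathbb T$, then $c\lesssim_{\mathbb T}d$.*

*Proof.* Suppose that $c\not\le d$, and put $s:=\mathrm{tr}(c;d^\perp)$. Since $d^{\perp\perp}=d$, Corollary 5.2 gives $s\not\le \mathrm{id}^\bullet_0$. By Propositions 7.2 and 7.3, $s$ is true in some model of $\mathbb T$. In that model there are tuples $x,y$ with $(x,y)\in[\![c]\!]$ and $(y,x)\in[\![d^\perp]\!]$. By (4), $[\![c]\!]\not\subseteq[\![d]\!]$. $\blacksquare$

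*Proof of Theorem 2.1.* Soundness was noted in §2. Suppose that $[\![c]\!]\subseteq[\![d]\!]$ in every interpretation of $\Sigma$, and let $\Sigma_0$ be the finite set of symbols in $c$ and $d$. Every interpretation of $\Sigma_0$ extends to $\Sigma$ by empty relations, so the inclusion holds in every interpretation of $\Sigma_0$. Theorem 7.4, for the theory over $\Sigma_0$ with no additional inequalities, gives $c\lesssim d$. $\blacksquare$

Appendix C removes the countability assumption from Proposition 7.2, and hence from Theorem 7.4. We thus also recover the model existence results of [3, §8].

**Corollary 7.5.** *If $\mathbb T$ is non-contradictory, that is $\mathrm{id}_0\not\le \mathrm{id}^\bullet_0$, then it has a model. If it is non-trivial, that is $\eta_1\not\le\eta^\bullet_1$, then it has a non-empty model.*

*Proof.* Apply Propositions 7.2 and 7.3 to $s=\mathrm{id}_0$ and to $s=\eta_1;\varepsilon_1$ respectively. In the second case, $s\not\le \mathrm{id}^\bullet_0$ by Lemma 4.1. $\blacksquare$

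## 8 Concluding Remarks

The proof uses only Figure 1 and the symmetric monoidal laws, so these already form a complete system. The three further groups of axioms in §2 are valid, and therefore derivable. This makes precise some of the redundancy mentioned in [3].

Another route to completeness passes through hyperdoctrines. Bonchi, Di Giorgio and Trotta [5] relate first order bicategories to Boolean hyperdoctrines, for which Abbadini and Guffanti [2] give a self-contained completeness proof that allows empty models. That route first requires the Boolean structure and the translation. It then alternates maximal consistent extensions with additions of constants, infinitely many times. The idea of accommodating empty models by adding only the witnesses that are called for is present in [1, 2].

The model construction is closest to those of relation algebra. Maddux [14] represents tabular relation algebras step by step. The choice in Lemma 6.3, between rejecting a composite and accepting it with a new witness, follows the games of Hirsch and Hodkinson [10, 11]. In an arbitrary relation algebra such a construction can get stuck. Here it cannot, because the monoidal product lets a single term describe the whole finite configuration. The final quotient is the usual one from Henkin's method [9].

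Traces have also been used to express orthogonality of quantum relations [13]. What we add is the derivation of the trace criterion from one linear Frobenius law, and its use to reduce the extension step to the identities (3).

## A Proofs of Section 3

*Proof of Lemma 3.1.* By (Adj) and (Nat), $b\le b;\varepsilon;\eta\le\varepsilon;\eta$. Hence $a\sqcap b\le a\sqcap(\varepsilon;\eta)=a$, and likewise $a\sqcap b\le b$. If $c\le a$ and $c\le b$, then

$$c\le c;\Delta;\nabla\le\Delta;(c\otimes c);\nabla\le a\sqcap b .$$

So $a\sqcap b$ is the meet.

Now let $e\le \mathrm{id}$. Then $e=e\sqcap \mathrm{id}$, so (Adj) gives

$$\nabla;e=\nabla;\Delta;(e\otimes \mathrm{id});\nabla\le(e\otimes \mathrm{id});\nabla .$$

Applying $\beta$ and using (1), we get $\Delta;(e\otimes \mathrm{id})\le e;\Delta$. Postcomposing with $(g\otimes h);\nabla$ gives

$$(e;g)\sqcap h\le e;(g\sqcap h)$$

for all $g,h\colon k\to k$. Taking $h=\mathrm{id}$ yields $(e;g)\sqcap \mathrm{id}\le e$. Taking $g=\mathrm{id}$ and $h=e$ yields $e\le e;e$, and the reverse inequality follows from $e\le \mathrm{id}$. $\blacksquare$

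## B Proofs of Section 4

*Proof of Lemma 4.1.* If $b\le a'$, both outer inequalities follow from the definition of linear adjoints. Conversely, $(\delta)$ gives

$$b\le(a'\odot a);b\le a'\odot(a;b),\qquad b\le b;(a\odot a')\le(b;a)\odot a' .$$

So either outer inequality implies $b\le a'$. $\blacksquare$

*Proof of Lemma 4.2.* We use induction on the term. For identities the claim follows from the unit laws, and for the other constants it is (Lin). Since linear adjointness is symmetric, it suffices to show the following: if $(a,a')$ and $(b,b')$ are linear adjoints, then so are $(a;b,\ b'\odot a')$ and $(a\otimes b,\ a'\boxtimes b')$.

For the first pair, $(\delta)$ gives

$$\begin{aligned}
&\mathrm{id}\le a\odot a'\le\big(a;(b\odot b')\big)\odot a'\le(a;b)\odot b'\odot a',\\
&\mathrm{id}\le b'\odot b\le b'\odot\big((a'\odot a);b\big)\le b'\odot a'\odot(a;b),\\
&(b'\odot a');a;b\le\big(b'\odot(a';a)\big);b\le b';b\le \mathrm{id}^\bullet,\\
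&a;b;(b'\odot a')\le a;\big((b;b')\odot a'\big)\le a;a'\le \mathrm{id}^\bullet .
\end{aligned}$$

For the second pair, $(\nu)$ gives

$$\begin{aligned}
&\mathrm{id}\le(a\odot a')\otimes(b\odot b')\le(a\otimes b)\odot(a'\boxtimes b'),\\
&\mathrm{id}\le(a'\odot a)\otimes(b'\odot b)\le(a'\boxtimes b')\odot(a\otimes b),\\
&(a'\boxtimes b');(a\otimes b)\le(a';a)\boxtimes(b';b)\le \mathrm{id}^\bullet,\\
&(a\otimes b);(a'\boxtimes b')\le(a;a')\boxtimes(b;b')\le \mathrm{id}^\bullet .\qquad\blacksquare
\end{aligned}$$

## C Uncountable Signatures

We prove Proposition 7.2 for an arbitrary signature. Let $\kappa\ge|\Sigma|$ be an infinite cardinal, and let $W$ be a set of $\kappa$ variables.

A *realisation* of a finite set $\Phi$ of assertions over $W$ is a condition on some number $k$ of wires, together with a function from the variables of $\Phi$ to $\{1,\dots,k\}$, under which every member of $\Phi$ is forced. Realisations restrict to subsets. A set of assertions is *realisable* if each of its finite subsets has a realisation.

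Suppose that $\Gamma$ is realisable and mentions all variables of a request $(x,a,b,y)$ over $W$. Let $z$ be a tuple of distinct new variables. Then one of

$$\Gamma\cup\{(a;b)^\perp(y,x)\},\qquad \Gamma\cup\{a(x,z),\ b(z,y)\}$$

is realisable. Otherwise, some finite $\Phi\subseteq\Gamma$ mentioning the variables of $x$ and $y$ would have no realisation after either addition. This contradicts Lemma 6.3, applied to a realisation of $\Phi$.

List the requests over $W$ in a sequence of length $\kappa$ in which each occurs cofinally often. Start from $\{s(\star,\star)\}$, which the condition $s$ realises. At each step, make one of the two additions above if the variables of the current request are already mentioned. At limit stages take unions. Fewer than $\kappa$ variables are in use at each stage, so new ones are always available. The final union $\Gamma$ is realisable. Let $V$ be its set of variables.

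Say that an assertion over $V$ holds if there is a finite $\Phi\subseteq\Gamma$, mentioning its variables, all of whose realisations force it. Any larger finite subset of $\Gamma$ then has the same property. So finitely many assertions that hold can share one $\Phi$, and this $\Phi$ has a realisation. Hence (H1)–(H5) follow from Lemma 6.2. Every member of $\Gamma$ holds, which gives (H6) and $s(\star,\star)$. $\blacksquare$
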